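# Block factorization of relative entropy and logarithmic Sobolev inequalities for many-body interactions in Euclidean spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $q=e^{-V}$ be a density on a product of $n$ Euclidean spaces. K. Marton bounded $D(p\|q)$ by a sum of conditional relative entropies, assuming a norm bound on a matrix of mixed derivatives of $V$ whose $n$ columns are evaluated at $n$ different points. We show that, for bounded interactions, it suffices to displace one column, to bound the matrix from below, and to normalize it by conditional spectral gaps. Under this condition $q$ satisfies a dimension-free logarithmic Sobolev inequality. The entropy inequality holds for every system of overlapping blocks, with a constant $O(\log r)$ for $r$-body interactions, and this order is optimal. If no column is displaced, the threshold for the validity of these inequalities drops from $1$ to exactly $8/9$. Under Marton's own hypothesis we find the best constant for general blocks.

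## 1. Introduction

Our aim is to derive entropy inequalities for $q=e^{-V}$ from conditions that involve the Hessian of $V$ at only one or two points at a time.

**Definition.** For densities $p,q$ on a Euclidean space, the relative entropy and the Fisher information are
$$D(p\|q)=\int\log\frac pq\,dp,\qquad I(p\|q)=\int\Big|\nabla\log\frac pq\Big|^2dp .$$
The quadratic Wasserstein distance is denoted by $W(p,q)$.

**Definition.** The density $q$ satisfies, with constant $\rho$,

- a *logarithmic Sobolev inequality* (LSI) if $2\rho D(p\|q)\le I(p\|q)$ for all $p$;
- a *transportation-cost inequality* if $\rho W^2(p,q)\le 2D(p\|q)$ for all $p$;
- a *Poincaré inequality* if $\rho\operatorname{Var}_qf\le\int|\nabla f|^2dq$ for all $f$.

Each property implies the next, with the same constant [1], [2]. For other standard facts about them we refer to [3].

Otto and Reznikoff [4] deduced an LSI for $q$ from LSIs for its local specifications. Marton [5] weakened their condition on the mixed derivatives and proved more, namely a bound on $D(p\|q)$ by single-site conditional entropies. As she points out, her condition can hardly be verified unless the mixed derivatives are constant. For the Poincaré inequality much less is needed. The criterion of Helffer [6] and Ledoux [7] uses only conditional spectral gaps and a pointwise lower bound on the mixed Hessian. We study how far Marton's theorem can be moved towards that criterion.

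Inequalities with overlapping blocks were studied by Caputo and Parisi [8] for spin systems, and by Caputo and Salez [9] for, among others, a class of Gaussian measures. Ascolani, Lavenant and Zanella [10] and Power [11] proved the single-site inequality under strong convexity and smoothness. Wang [12] and Monmarché [13] proved uniform LSIs for exchangeable mean-field systems under convexity or semiconvexity conditions on the energy. For recent results on finite spin spaces see Guo and Pan [14]. We assume neither convexity nor symmetry, and no bound on the diagonal blocks of the Hessian.

## 2. Statement of the results

**Notation.**

- $\mathbb R^N=\mathbb R^{N_1}\times\dots\times\mathbb R^{N_n}$, $n\ge2$. The indices $k\in[1,n]$ are called sites.
- For $S\subset[1,n]$, $\bar S$ is the complement and $x_S=(x_k)_{k\in S}$. We write $k$ for $\{k\}$, and extend vectors by zeros when convenient.
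- $q=e^{-V}$ is a fixed density, with $V\in C^2$. The function $V$ is a sum of terms that each depend on at most $r$ sites, $r\ge2$. The choice $r=n$ is always allowed.
- $p$ is another density, and $Y$ has law $p$.
- $p_R$ is the marginal of $p$ on $R$, and $p_R(\cdot|y_T)$ is the law of $Y_R$ given $Y_T=y_T$. The same notation is used for $q$, and $Q_S(\cdot|x_{\bar S})=q_S(\cdot|x_{\bar S})$.

Put
$$D_S=D_S(p)=\mathbb E\,D\big(p_S(\cdot|Y_{\bar S})\,\|\,Q_S(\cdot|Y_{\bar S})\big),\qquad d_S^2=\mathbb E\,W^2\big(p_S(\cdot|Y_{\bar S}),Q_S(\cdot|Y_{\bar S})\big).$$
If $S,R,T$ partition the sites, the chain rule gives
$$D_{S\cup R}=D_S+\mathbb E\,D\big(p_R(\cdot|Y_T)\|q_R(\cdot|Y_T)\big).\tag{2.1}$$
Weights $\alpha_S\ge0$ form a *fractional cover* if $\sum_{S\ni k}\alpha_S\ge1$ for every $k$. They form a *fractional partition* if all these sums equal $1$.

Throughout, $0<\theta\le1$ and $0<\delta<1\le M$.

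**Assumption 1.** For all $k$ and $x$, $Q_k(\cdot|x_{\bar k})$ exists and satisfies a Poincaré inequality with constant $\lambda_k>0$ and an LSI with constant $\theta\lambda_k$.

Let $A(x,\xi)$ be the matrix with zero diagonal blocks and
$$A_{k\ell}(x,\xi)=\frac{\nabla_k\nabla_\ell V(x_{\bar\ell},\xi_\ell)}{\sqrt{\lambda_k\lambda_\ell}},\qquad k\ne\ell .$$
This is Marton's matrix, except that she normalizes by the LSI constants. The symmetric matrix $A(x)=A(x,x)$ is the normalized mixed Hessian.

**Assumption 2.** For all $x$, $\ -(1-\delta)\,\mathrm{Id}\le A(x)\le M\,\mathrm{Id}$.

**Assumption 3.** For every $k$, whenever $x_{\bar k}=\xi_{\bar k}$ and $u_{\bar k}=u'_{\bar k}$,
$$\langle u,A(x,\xi)u'\rangle\ge-\frac{1-\delta}2\big(|u|^2+|u'|^2\big).\tag{2.2}$$

In (2.2), only the $k$-th block column of $A(x,\xi)$ differs from that of $A(x)$. Set
$$\rho=\Big(\frac{\theta\delta}{4M}\Big)^{114M/\delta}.\tag{2.3}$$

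**Theorem 1.** *Under Assumptions 1–3, for every fractional cover and every density $p$,*
$$D(p\|q)\le\Big(1+\frac{2K}\rho\Big)\sum_S\alpha_SD_S(p),\qquad K=6M\log_2r.\tag{2.4}$$
*One may also take for $K$ any positive upper bound on $\sup_{x,\xi}\|A(x,\xi)\|$.*

**Theorem 2.** *Under Assumptions 1–3, $q$ satisfies an LSI with constant $\rho\min_k\lambda_k$.*

The constant $\rho$ does not depend on $n$, $N$ or $r$. The factor $\log r$ in Theorem 1 is necessary, as the Example below shows.

**Corollary.** *Let $\Gamma$ be the Gibbs sampler that resamples $S$ with probability $\alpha_S/|\alpha|$, where $|\alpha|=\sum_S\alpha_S$. Under the hypotheses of Theorem 1,*
$$D(p\Gamma^m\|q)\le\Big(1-\frac{\rho}{(\rho+2K)|\alpha|}\Big)^mD(p\|q).$$

Indeed, resampling $S$ lowers the relative entropy by $D_S$, and relative entropy is convex.

Next we drop Assumption 3, so that the condition on the Hessian is purely pointwise.

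**Theorem 3.** *Suppose Assumptions 1 and 2, and put $\varepsilon=\sup_{k,x}\|A_{k\bar k}(x)\|$.*

*(a) If $\varepsilon^2(1-\delta)<4\delta$, the conclusions of Theorems 1 and 2 hold with some $\rho=\rho(\theta,\delta,M,\varepsilon)>0$.*

*(b) If $\delta>1/9$, they hold with $\rho=n^{-C}$, where $C=C(\theta,\delta,M)$.*

*(c) For every $\delta<1/9$, there is a smooth density on $\mathbb R\times\mathbb R\times\mathbb R$ that satisfies Assumptions 1 and 2 with $\theta=1/3$ and $\|A(x)\|\le1-\delta$, but satisfies no LSI and no inequality $D(p\|q)\le C\sum_kD_k$.*

For mean-field interactions with mixed derivatives $O(1/n)$ we have $\varepsilon=O(n^{-1/2})$. So (a) covers every $\delta>0$ once $n$ is large.

When all the matrices $A(x,\xi)$ are controlled, the method gives exact constants.

**Theorem 4.** *(a) Suppose only that each $Q_k(\cdot|x_{\bar k})$ satisfies a transportation-cost inequality with constant $\lambda_k$, and that for some $\delta_k\in(0,1)$*
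$$\langle u,A(x,\xi)u\rangle\ge-\sum_k(1-\delta_k)|u_k|^2\quad\text{for all }x,\xi,u .$$
*Then $D(p\|q)\le\sum_kD_k/\delta_k$.*

*(b) If Assumption 1 holds with $\theta=1$ and $\sup_{x,\xi}\|A(x,\xi)\|\le1-\delta$, then for every fractional cover*
$$D(p\|q)\le\frac{2-\delta}\delta\sum_S\alpha_SD_S .$$
*No smaller function of $\delta$ has this property.*

We now compare these statements with [5]. Marton's hypotheses imply Assumptions 1–3 with $\theta=M=1$. They also imply the hypotheses of Theorem 4(a), with $\lambda_k=\rho_k$ and $\delta_k=\rho/\rho_k$ in her notation. So Theorem 4(a) contains her Theorem 1.

The lower bound in Assumption 2 is the Helffer–Ledoux condition. With $z=u_{\bar k}$, the left side of (2.2) equals
$$\tfrac12\langle u,A(x)u\rangle+\tfrac12\langle u',A(\xi)u'\rangle+\tfrac12\langle z,(A(x)-A(\xi))z\rangle .$$
Hence Assumption 3 follows from Assumption 2 if $r=2$. More generally it follows, with $\delta-\sigma/2$ in place of $\delta$, if changing $x_k$ changes $A_{\bar k\bar k}$ by at most $\sigma<2\delta$ in norm.

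**Remark.** In terms of $a=\sup_x\|A(x)\|$, Theorem 3 gives a dimension-free LSI for $a\le0.847$, an LSI for $a<8/9$, and counterexamples for $a>8/9$. We do not know whether the dependence on $n$ in (b) can be removed, or whether $8/9$ remains the threshold when $\theta=1$. We do not claim that (2.3) is optimal in $\delta$.

**Example (the logarithm in Theorem 1 is necessary).** Fix $\delta$, and let $\eta=(1-\delta)/6$, $\beta=\eta\log n$,
$$\psi(y)=\sqrt{1+y^2}-1,\qquad F(s)=\int_0^s\log\Big(1+\frac n{1+t}\Big)dt .$$
Let $q$ be proportional to $e^{-V_0}$ on $\mathbb R^n$, where
$$V_0(x)=\frac{|x|^2}2-\beta\sum_kx_k+\eta F\Big(\sum_k\psi(x_k)\Big).$$
We have $\psi'^2\le2\psi$ and $-1/(1+s)\le F''(s)\le0$. So $\nabla^2V_0$ is a diagonal matrix $\ge\mathrm{Id}$ minus a positive semidefinite matrix of norm at most $2\eta$. By the Bakry–Émery criterion, Assumption 1 holds with $\lambda_k=1-2\eta$ and $\theta=1$. Moreover $\|A(x)\|\le3\eta$, and replacing one column leaves the norm at most $6\eta$. Thus Assumptions 2 and 3 hold with $M=1$.

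Take $p=N(0,n^{-1}\mathrm{Id})$. From $\log(1+y)\le\sqrt y$ we get $F(s)\le2\sqrt{ns}\le n+s$. Also $\psi(y)\le|y|$ and $\mathbb EV_0(Y)\ge0$. Hence for $n\ge18$
$$D(p\|q)\ge\log\int e^{-V_0}\ge n\big[(\beta-\eta)^2/2-\eta\big].$$

Given $s=\sum_{\ell\ne k}\psi(Y_\ell)$, the density $Q_k$ is proportional to $e^{-U}$, where
$$U(y)=y^2/2-\beta y+\eta\,[F(s+\psi(y))-F(s)].$$
Using $F'(t)\ge\log n-t$ and $|y|-1\le\psi(y)\le|y|$, we get $U(y)\ge y^2/4-\beta-s^2$. Since $\psi(y)\le y^2/2$, both $\mathbb Es^2$ and $\mathbb EU(Y_k)$ are at most $1$. Therefore
$$D_k=\tfrac12\log\frac n{2\pi e}+\mathbb EU(Y_k)+\mathbb E\log\int e^{-U}\le\log n+O(1).$$
So $D(p\|q)\ge\frac13\eta^2\log n\sum_kD_k$ for large $n$, and here $r=n$.

## 3. Proof of Theorem 1

Replacing $x_k$ by $\sqrt{\lambda_k}\,x_k$, we assume in all proofs of inequalities that $\lambda_k=1$. In this section Theorem 1 is deduced from Theorem 2. That theorem and the following lemma are proved in Section 4.

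**Approximation Lemma.** *To prove an inequality $D(p\|q)\le\sum c_SD_S$ with $c_S\ge0$, we may assume that $h=p/q$ lies between two positive constants. To prove an LSI, we may also assume that $h$ is smooth with bounded gradient.*

The failure of $V$ to be additive is measured by
$$\Delta(y,u)=V(y+u)-V(y)-\sum_k\big[V(y+u_k)-V(y)\big].$$

**Proposition 1.** *Under Assumption 2, $|\Delta(y,u)|\le\frac K2|u|^2$ for either choice of $K$ in Theorem 1.*

*Proof.* Differentiate $\Delta(y,tu)$ in $t$, and integrate each resulting difference of gradients along a segment. This gives
$$\Delta(y,u)=\int_0^1\!\!\int_0^t\langle u,A(y+su,y+tu)u\rangle\,ds\,dt,\tag{3.1}$$
which settles the second choice of $K$.

For disjoint $S,S'$, Assumption 2 gives
$$|V(y+u_S+u_{S'})-V(y+u_S)-V(y+u_{S'})+V(y)|\le M|u_S||u_{S'}|.\tag{3.2}$$
Attach independent uniform variables on $[0,1]$ to the sites, and let $S_t$ be the set of sites whose variable is at most $t$. Then $F(t)=\mathbb EV(y+u_{S_t})$ is a polynomial of degree at most $r$. Define the polynomials
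$$G(t)=\frac{F(t)-F(0)}t,\qquad P(t)=G(2t)-G(t)=\frac{F(2t)-2F(t)+F(0)}{2t}.$$
By (3.2) with $S=S_t$ and $S'=S_{2t}\setminus S_t$, we have $|P|\le\frac M2|u|^2$ on $[0,\frac12]$. Since $P(0)=0$, Markov's inequality for polynomials also gives $|P(t)|\le4r^2t\cdot\frac M2|u|^2$ there. Finally,
$$\Delta(y,u)=G(1)-G(0)=\sum_{j\ge1}P(2^{-j}),$$
and $\sum_{j\ge1}\min(1,4r^22^{-j})\le2\log_2r+4\le6\log_2r$. ∎

The next step moves one block at a time along a transport map. This device comes from [10], where it is used with the Knothe–Rosenblatt map.

**Proposition 2.** *Suppose Assumption 2. Let $p,\nu$ have finite second moments and finite relative entropy with respect to $q$. Let $\nabla\varphi$ be the Brenier map from $p$ to $\nu$, let $U=\nabla\varphi(Y)-Y$, and let $p^S$ be the law of $Y+U_S$. For every fractional partition,*
$$\sum_S\alpha_S\big[D_S(p)-D_S(p^S)\big]\ge D(p\|q)-D(\nu\|q)+\mathbb E\Big[\Delta(Y,U)-\sum_S\alpha_S\Delta(Y,U_S)\Big].\tag{3.3}$$

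*Proof.* By McCann's theorem [15], at $p$-almost every $y$ the convex function $\varphi$ has a positive definite Alexandrov Hessian $J(y)$, and $p(y)=\nu(\nabla\varphi(y))\det J(y)$.

On this set the map $y\mapsto(\nabla_S\varphi(y),y_{\bar S})$ has approximate Jacobian determinant $\det J_{SS}>0$. It is also injective there. Indeed, equal images force $\langle\nabla\varphi(y)-\nabla\varphi(y'),y-y'\rangle=0$. Then $\varphi$ is affine on $[y,y']$, and $J(y)>0$ gives $y=y'$. The change of variables formula [16, Lemma 5.5.3] therefore yields
$$p(Y)=p^S(Y+U_S)\det J_{SS}(Y).$$

We have $\log\det J\le\sum_S\alpha_S\log\det J_{SS}$. To see this, expand each determinant as a product of determinants of successive Schur complements. A Schur complement increases when fewer sites are eliminated.

Combining these facts with the definition of $\Delta$,
$$\sum_S\alpha_S\Big[\log\frac{p^S}q(Y+U_S)-\log\frac pq(Y)\Big]\le\log\frac\nu q(Y+U)-\log\frac pq(Y)-\Delta(Y,U)+\sum_S\alpha_S\Delta(Y,U_S).$$
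The right side is integrable, and so are the negative parts of the terms on the left. Take expectations. Since $p^S$ and $p$ have the same marginal on $\bar S$, we have $D(p^S\|q)-D(p\|q)=D_S(p^S)-D_S(p)$. ∎

Taking $\nu=q$ and the partition $\{S,\bar S\}$, and using (3.2), we get in particular
$$D(p\|q)\le D_S+D_{\bar S}+\tfrac M2W^2(p,q).\tag{3.4}$$

**Proposition 3.** *If Assumption 2 holds and $q$ satisfies an LSI with some constant $\rho>0$, then (2.4) holds with this $\rho$.*

*Proof.* By (2.1), $D_S$ increases with $S$. Moving weight from $S$ to $S\setminus k$ where necessary, we may assume that $\alpha$ is a fractional partition. Let $h$ be as in the Approximation Lemma, and let $p\neq q$.

We use the interpolation of Otto and Villani [1]. Let $p_t=(e^{t\mathcal L}h)q$, where $\mathcal Lf=\operatorname{div}\nabla f-\nabla V\cdot\nabla f$, and let $H(t)=D(p_t\|q)$. Then $H'=-I(p_t\|q)\le-2\rho H$. The curve $p_t$ solves the continuity equation with velocity $-\nabla\log(p_t/q)$. By [16, Theorem 8.3.1],
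$$W(p,p_t)\le\int_0^t\sqrt{-H'}\le\int_0^t\frac{-H'}{\sqrt{2\rho H}}=\sqrt{2/\rho}\,\big(\sqrt{H(0)}-\sqrt{H(t)}\big).$$
Choose $t$ with $H(t)=\tau^2H(0)$, where $\tau=2K/(2K+\rho)$. Propositions 1 and 2 with $\nu=p_t$ give
$$\sum_S\alpha_SD_S\ge H(0)-H(t)-KW^2(p,p_t)\ge\Big[1-\tau^2-\frac{2K}\rho(1-\tau)^2\Big]H(0)=\frac{\rho\,H(0)}{\rho+2K}.\qquad∎$$

Theorem 1 now follows from Theorem 2.

## 4. Proof of Theorem 2 and the Approximation Lemma

We first prove an LSI for the one-site marginals $q_k(\cdot|x_T)$. We then pass to $q$ by integrating out the sites in random order.

Optimal couplings that depend on a parameter are chosen measurably. We use the following consequence of the Riesz representation theorem and [16, Theorem 8.3.1].

**(F)** Let $\mu_t$, $0\le t\le1$, be a weakly continuous curve of probability measures with finite second moments. If $|\frac d{dt}\int g\,d\mu_t|\le c\|\nabla g\|_{L^2(\mu_t)}$ for all $g\in C_c^\infty$, then $W(\mu_0,\mu_1)\le c$.

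The next proposition is based on the argument of [6], [7].

**Proposition 4.** *Suppose Assumption 2 and the Poincaré part of Assumption 1, and let $T=\bar S$. For every $x_T$, the measure $\mu=Q_S(\cdot|x_T)$ exists and satisfies a Poincaré inequality with constant $\delta$. For each vector $w=w_T$ there is a field $v=v_S\in L^2(\mu)$ such that*
$$\partial_w\int g\,dQ_S(\cdot|x_T)=\int\langle\nabla g,v\rangle\,d\mu\tag{4.1}$$
*for all bounded $C^1$ functions $g(x_S)$ with bounded gradient, and*
$$\int\langle v,\;v+A(x)(v+w)\rangle\,d\mu\le0 .\tag{4.2}$$
*Moreover,*
$$\|v\|^2_{L^2(\mu)}\le c|w|^2,\qquad W^2\big(Q_S(\cdot|x_T),Q_S(\cdot|x_T+w)\big)\le c|w|^2,\tag{4.3}$$
*with $c=(1+M)/(4\delta)$. If $w$ is supported on one site, one may take $c=(1-\delta)/(4\delta)$. If in addition $|S|=1$, one may take $c=(1-\delta)^2$.*

*Proof.* First take $x_T$ with $\int e^{-V}dx_S<\infty$, which holds for almost every $x_T$. Let $\mathcal L_kf=\operatorname{div}_k\nabla_kf-\nabla_kV\cdot\nabla_kf$ and $\mathcal L=\sum_{k\in S}\mathcal L_k$. For $\phi\in C_c^\infty$, the conditional Poincaré inequality gives $\int(\mathcal L_k\phi)^2d\mu\ge\int|\nabla_k\phi|^2d\mu$. For $k\ne\ell$, integration by parts gives
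$$\int\mathcal L_k\phi\,\mathcal L_\ell\phi\,d\mu=\int\big(\|\nabla_k\nabla_\ell\phi\|_{HS}^2+\langle\nabla_k\phi,A_{k\ell}\nabla_\ell\phi\rangle\big)d\mu .$$
Hence
$$\int(\mathcal L\phi)^2d\mu\ge\int\langle\nabla\phi,(\mathrm{Id}+A)\nabla\phi\rangle d\mu\ge\delta\int|\nabla\phi|^2d\mu .\tag{4.4}$$
The operator $\mathcal L$ is essentially self-adjoint on $C_c^\infty$ and $A$ is bounded, so (4.4) extends to the domain of $\mathcal L$. This proves the Poincaré inequality.

Consequently $\mu$ has an exponential moment of an order depending only on $\delta$. The functions $V(\cdot,x_T+w)-V(\cdot,x_T)$ and $f=\partial_wV$ are $M|w|$-Lipschitz in $x_S$. So finiteness of $\int e^{-V}dx_S$ spreads to every $x_T$ in steps of fixed length, and we may differentiate under the integral sign. The left side of (4.1) is therefore $-\operatorname{Cov}_\mu(g,f)$.

Solve $\mathcal L\phi=f-\int f\,d\mu$, and put $v=\nabla\phi$. Then (4.1) holds. Also
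$$\int(\mathcal L\phi)^2d\mu=-\int\langle\nabla f,v\rangle d\mu=-\int\langle v,Aw\rangle d\mu,$$
so (4.4) gives (4.2).

The matrix $B=(1-\delta)\mathrm{Id}+A$ is positive semidefinite. The integrand in (4.2) equals
$$\delta|v|^2+\langle v,B(v+w)\rangle\ge\delta|v|^2-\tfrac14\langle w,Bw\rangle .$$
This gives the first value of $c$, and also the second, because $A_{kk}=0$. The third follows directly from (4.2), since Assumption 2 implies $\|A_{k\ell}\|\le1-\delta$. The bound on $W$ follows from (4.1) and (F). ∎

Put $L^2=2M/\delta$, so that $1+c\le L^2$. In the rest of this section $h=p/q$ is as in the Approximation Lemma, so every $d_S$ is finite. For a partition $S,R,T$ of the sites, define
$$e_{R|T}^2=\mathbb E\,W^2\big(p_R(\cdot|Y_T),q_R(\cdot|Y_T)\big).$$
Then
$$d_{S\cup R}\le d_S+\sqrt{1+c}\;e_{R|T}\le d_S+L\,e_{R|T}.\tag{4.5}$$
To see this, fix $y_T$ and insert the intermediate measure $p_R(dy_R|y_T)\,Q_S(dy_S|y_R,y_T)$. Then use the triangle inequality, (4.3) with $w$ supported on $R$, and Minkowski's inequality.

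**Proposition 5.** *Under Assumptions 1–3, every $q_k(\cdot|x_T)$, $k\notin T$, satisfies an LSI with constant $\kappa=\theta^2\delta^3/(3M^2)$.*

*Proof.* The assumptions survive conditioning, so we may take $T=\emptyset$. Let $S=\bar k$. If $S$ is empty, the claim follows from Assumption 1. Otherwise consider the kernel
$$P(x_k,\cdot)=\int Q_k(\cdot|x_S)\,Q_S(dx_S|x_k),$$
which preserves $q_k$. We claim that
$$W\big(P(x_k,\cdot),P(x_k+w,\cdot)\big)\le(1-\delta)|w|.\tag{4.6}$$

For $g\in C_c^\infty$ put $G(x_S)=\int g\,dQ_k(\cdot|x_S)$. Write $\xi=(\xi_k,x_S)$. By the Poincaré inequality for $Q_k$, for every vector $z=z_S$,
$$|\partial_zG|^2=|\operatorname{Cov}_{Q_k}(g,\partial_zV)|^2\le\int|\nabla g|^2dQ_k\int|A_{kS}(\xi)z|^2\,Q_k(d\xi_k|x_S).$$
Apply (4.1) to $G$. The Cauchy–Schwarz inequality gives
$$|\partial_wPg|^2\le P(|\nabla g|^2)\cdot\mathbb E|b|^2,\qquad b=A_{kS}(\xi)\,v(x_S),\tag{4.7}$$
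where $x_S\sim Q_S(\cdot|x_k)$ and then $\xi_k\sim Q_k(\cdot|x_S)$.

Now use (2.2) with $u=v+w$ and $u'=v-b/(1-\delta)$. Its left side is $\langle v,A(x)(v+w)\rangle-|b|^2/(1-\delta)$. Rearranging,
$$\frac{|b|^2}{2(1-\delta)}\le\frac{1-\delta}2|w|^2+\langle v,\;v+A(x)(v+w)\rangle .$$
By (4.2), $\mathbb E|b|^2\le(1-\delta)^2|w|^2$. So (4.6) follows from (4.7) and (F).

Let $p=h(x_k)q$, so that $D_S=d_S=0$. Then $p_kP=\mathbb E\,Q_k(\cdot|Y_S)$, and hence $W(p_k,p_kP)\le d_k$. As in [5, Proposition 6], contraction and the triangle inequality give $W(p_k,q_k)\le d_k/\delta$. By (4.5) and the transportation-cost inequality for $Q_k$,
$$W^2(p,q)\le\frac{L^2d_k^2}{\delta^2}\le\frac{2L^2}{\theta\delta^2}D_k .$$
Now (3.4) and the LSI for $Q_k$ give
$$D(p_k\|q_k)=D(p\|q)\le\Big(1+\frac{ML^2}{\theta\delta^2}\Big)D_k\le\frac{3M^2}{\theta\delta^3}\cdot\frac{I(p_k\|q_k)}{2\theta}.\qquad∎$$

**Auxiliary Theorem.** *Suppose Assumptions 1 and 2. If every $q_k(\cdot|x_T)$, $k\notin T$, satisfies an LSI with constant $\kappa\le1$, then $q$ satisfies an LSI with constant $(\kappa/(14M))^{19L^2}$.*

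Together with Proposition 5 this proves Theorem 2, because $\kappa/(14M)\ge(\theta\delta/(4M))^3$.

The proof uses three known tools:

- conditioning on random sets of sites, familiar from finite spin systems [17];
- Marton's sequential coupling [18];
- the formula for the gradient of a marginal used in [4] and [5].

Recall the random sets $S_t$ of Section 3. For every set function $f$,
$$\frac d{dt}\mathbb Ef(S_t)=\frac1{1-t}\,\mathbb E\sum_{k\notin S_t}\big[f(S_t\cup k)-f(S_t)\big].\tag{4.8}$$
Put $s_0=1/(4L^2)$.

**Proposition 6.** *Under the hypotheses of the Auxiliary Theorem, for $R=S_s$ with $s\le s_0$,*
$$\mathbb E\,W^2(p_R,q_R)\le\frac8\kappa\,\mathbb E\,D(p_R\|q_R).$$
*The same holds for the conditional laws obtained by fixing any set of sites.*

*Proof.* Write $a(R)=W^2(p_R,q_R)$ and $b(R)=D(p_R\|q_R)$. Take an optimal coupling $(Y_R,X_R)$. Extend it to a site $k\notin R$ by coupling the two conditional laws optimally. The triangle inequality and the transportation-cost inequality for $q_k(\cdot|Y_R)$ give
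$$a(R\cup k)-a(R)\le\frac4\kappa\big[b(R\cup k)-b(R)\big]+2\,\mathbb E\,W^2\big(q_k(\cdot|Y_R),q_k(\cdot|X_R)\big).$$
The squared distances between one-site marginals add up to at most the squared distance between the joint laws. So by (4.3), the last terms sum over $k\notin R$ to at most $2L^2a(R)$.

By (4.8), the averages $\bar a(s)=\mathbb Ea(S_s)$ and $\bar b(s)=\mathbb Eb(S_s)$ satisfy
$$\bar a'\le\frac4\kappa\bar b'+\frac{2L^2}{1-s}\bar a,\qquad\bar b'\ge0 .$$
Thus $(1-s)^{2L^2}\bar a\le4\bar b/\kappa$. For $s\le s_0$ we have $(1-s)^{2L^2}\ge\frac12$. Finally, the hypotheses survive conditioning. ∎

*Proof of the Auxiliary Theorem.* Put $I=I(p\|q)$, $d(t)^2=\mathbb E\,d_{S_t}^2$ and $E(t)=\mathbb E\,D_{S_t}$. Then $d(0)=E(0)=0$ and $d(1)=W(p,q)$.

*Step 1: growth of $d$.* Let $t=(1-s)t'$ with $s\le s_0$. Apply (4.5) with $S=S_t$ and $R=S_{t'}\setminus S_t$, and take $L^2$ norms over the random sets. Given $S_{t'}$, the set $R$ contains each of its sites independently with probability $s$.

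Restricting an optimal coupling on $S_{t'}$ to $R$ shows that $\mathbb E\,e_{R|T}^2\le s\,d(t')^2$. Since $L\sqrt s\le\frac12$,
$$d(t')\le2d(t).\tag{4.9}$$
Bounding $e_{R|T}$ instead by Proposition 6 and (2.1), we get
$$d(t')\le d(t)+L\sqrt{8\,(E(t')-E(t))/\kappa}.\tag{4.10}$$

*Step 2: growth of $E$.* Let $T=\bar S$ and $h_T=p_T/q_T=\int h\,dQ_S$. Differentiation gives
$$\nabla\log h_T(y_T)=\int\nabla_T\log h\;dp_S(\cdot|y_T)-\int\nabla_TV\;d\big[p_S(\cdot|y_T)-Q_S(\cdot|y_T)\big].$$
The map $x_S\mapsto\nabla_TV$ is $M$-Lipschitz, so
$$I(p_T\|q_T)\le2\,\mathbb E|\nabla_T\log h(Y)|^2+2M^2d_S^2 .$$
By (2.1) and the LSI for $q_k(\cdot|x_{T\setminus k})$,
$$\sum_{k\in T}(D_{S\cup k}-D_S)\le\frac{I(p_T\|q_T)}{2\kappa}.$$
Take $S=S_t$, average, and use (4.8):
$$E'(t)\le\frac{I+2M^2d(t)^2}\kappa,\qquad t\le\tfrac12 .\tag{4.11}$$

*Step 3: iteration.* Let $t_j=(1-s_0)^j$ and $z_j=\sqrt I+3Md(t_j)$. By (4.9), $z_j\le2z_{j+1}$. By (4.9) and (4.11),
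$$E'(t)\le z_{j+1}^2/\kappa\qquad\text{for }t\in[t_{j+1},t_j],\ t\le\tfrac12 .\tag{4.12}$$
If $t_j\le\frac12$, then (4.10) gives $d(t_j)\le d(t_{j+1})+\sqrt{2t_j}\,z_{j+1}/\kappa$. With $b=5M/\kappa$ we obtain
$$z_j\le\min\big(2,\,1+b\sqrt{t_j}\big)\,z_{j+1}.$$
This holds for every $j$, because the minimum equals $2$ when $t_j>\frac12$.

We have $z_j\to\sqrt I$, and
$$\sum_{j\ge0}\min(1,be^{-s_0j/2})\le1+\frac2{s_0}(1+\log b)\le9L^2\log\frac{14M}\kappa .$$
Hence $z_j\le Z\sqrt I$ for all $j$, where $Z=(14M/\kappa)^{9L^2}$. In particular $W(p,q)\le Z\sqrt I/(3M)$. By (4.12), also $E(\frac12)\le Z^2I/(2\kappa)$.

Averaging (3.4) over $S=S_{1/2}$,
$$D(p\|q)\le2E(\tfrac12)+\tfrac M2W^2(p,q)\le\frac{2Z^2}\kappa I .$$
This is an LSI with constant $\kappa/(4Z^2)\ge(\kappa/(14M))^{19L^2}$. ∎

*Proof of the Approximation Lemma.* Write
$$\operatorname{Ent}_\mu h=\inf_{c>0}\int\big[h\log(h/c)-h+c\big]d\mu .$$
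The entropy inequality has the homogeneous form $\operatorname{Ent}_qh\le\sum c_S\int\operatorname{Ent}_{Q_S}h\,dq$. Let $h_m$ be $h$ truncated to $[1/m,m]$. Truncating both $h$ and $c$ does not increase the integrand above, so $\operatorname{Ent}_{Q_S}h_m\le\operatorname{Ent}_{Q_S}h$. By Fatou's lemma, $\operatorname{Ent}_qh\le\liminf\operatorname{Ent}_qh_m$. This proves the first statement.

For the second, apply the LSI to $h$ proportional to $f^2+1/m$, with $f\in C_c^\infty$, and let $m\to\infty$. Then use the density of $C_c^\infty$ in $H^1(q)$ and Fatou's lemma. ∎

## 5. Proof of Theorems 3 and 4

*Proof of Theorem 3(a).* Assumption 3 was used only to bound $\mathbb E|b|^2$ in (4.7). By (4.3),
$$\mathbb E|b|^2\le\frac{\varepsilon^2(1-\delta)}{4\delta}|w|^2 .$$
So $P$ is again a strict contraction, and Proposition 5 holds with some $\kappa(\theta,\delta,M,\varepsilon)>0$. Apply the Auxiliary Theorem and Proposition 3. ∎

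*Proof of Theorem 3(b).* Take $h$ as in the Approximation Lemma. Let $\bar d_m^{\,2}$ be the average of $d_S^2$ over all $S$ with $|S|=m$. Delete $j$ uniformly chosen sites from such a set. As in the proof of (4.9), inequality (4.5) gives
$$\bar d_m\le\bar d_{m-j}+\sqrt{(1+c)j/m}\;\bar d_m .$$
For $j=1$ we may take $1+c=1+(1-\delta)/(4\delta)$, which is less than $3$ precisely when $\delta>1/9$. For $j=1$ and $m=2$ we may take $1+c=1+(1-\delta)^2<2$. Therefore $\bar d_m\le C(\delta)\bar d_{m-1}$ for every $m\ge2$.

For $m\ge8L^2$, take instead $j=\lfloor m/(4L^2)\rfloor\ge m/(8L^2)$. This gives $\bar d_m\le2\bar d_{m-j}$. Combining the two bounds,
$$W(p,q)=\bar d_n\le n^{C}\bar d_1,\qquad\text{where}\quad\bar d_1^{\,2}\le\frac2{\theta n}\sum_kD_k .$$
Propositions 1 and 2, with singletons and $\nu=q$, give $D(p\|q)\le\sum_kD_k+\frac K2W^2(p,q)$, where $K\le6M\log_2n$. Since $\sum_kD_k\le I(p\|q)/(2\theta)$, the LSI follows. Proposition 3 then gives (2.4). ∎

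*Proof of Theorem 3(c).* We construct a potential that grows linearly along $(1,1,1)$ and has curvature almost $1$ at each one-site minimum. Subscripts on $U$ and $\tilde U$ denote partial derivatives. Fix a small $\eta>0$. Constants in $O(\eta)$ are absolute.

*Step 1: curvature at the two-site minima.* Choose smooth functions as follows, with $\sigma$ large.

- $\chi$ is even and compactly supported, $\chi(y)=y^2/2$ near $0$, and $-\eta\le\chi''\le1$.
- $0\le\omega\le1$, with $\omega=0$ on $(-\infty,1]$ and $\omega=1$ on $[2,\infty)$.
- $0\le\phi''\le1$, with $\phi''=1$ on $(-\infty,-1]$ and $\phi(y)=\sigma y$ for $y\ge0$.

With $m$ denoting the index other than $k$ and $\ell$, put
$$U(x)=\sum_k\phi(x_k)+\sum_{k<\ell}\Big[\frac19(x_k-x_\ell)^2+\frac59\chi(x_k-x_\ell)\,\omega\Big(\frac{2x_m-x_k-x_\ell}{2\sigma}\Big)\Big].$$
For large $\sigma$ the three terms containing $\chi$ have disjoint supports, and
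$$\nabla^2U=\operatorname{diag}(\phi''(x_k))+\sum_{k<\ell}c_{k\ell}(e_k-e_\ell)^{\otimes2}+O(\eta).\tag{5.1}$$
Here two of the $c_{k\ell}$ equal $\frac29$ and the third lies in $[\frac29,\frac79]$. All derivatives of $U$ of order at least two are bounded.

For fixed $x_3$, the function $U$ is uniformly convex and symmetric in $(x_1,x_2)$. At its minimum, $x_1=x_2$ and $\phi'(x_1)=\frac29(x_3-x_1)$. If $x_1\le-1$, then $\phi''(x_1)=1$. Otherwise $x_3-x_1\ge\frac92(\sigma-1)>2\sigma$, and then $U_{11}\ge\frac49+\frac59$. In both cases
$$U_{11}=U_{22}\ge1\quad\text{at this minimum}.\tag{5.2}$$
The same holds for the other pairs.

*Step 2: curvature at the one-site minima.* Choose a smooth $\gamma$ with $(1-2\eta-t)_+\le\gamma(t)\le(1-t)_+$ and $\gamma(t)=0$ for $t\ge1-\eta$. For small $\zeta>0$ put
$$\tilde U=U+\zeta^2\sum_k\frac{\gamma(U_{kk})}{U_{kk}^2}\,\chi(U_k/\zeta).$$
The Hessian of the $k$-th correction is
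$$\gamma(U_{kk})\,\chi''(U_k/\zeta)\,(\nabla U_k/U_{kk})^{\otimes2}+O(\zeta).\tag{5.3}$$

A point where $U_k$ and $U_\ell$ are both $O(\zeta)$ lies within $O(\zeta)$ of a two-site minimum. By (5.2), both of these corrections vanish near such a point. So the corrections have disjoint supports, and only the $k$-th can be nonzero near $\{U_k=0\}$. It follows that $\tilde U_{kk}\ge\frac13$ everywhere. It also follows that on $\{U_k=0\}$ we have $\tilde U_k=0$ and $\tilde U_{kk}\ge1-2\eta$. Thus every one-site minimum of $\tilde U$ has curvature at least $1-2\eta$.

*Step 3: the mixed Hessian.* Describe a symmetric matrix with zero diagonal by its entries in positions $(12,13,23)$. The matrix $(\frac79,\frac29,\frac29)$ has the positive eigenvector $(2,2,1)$ with eigenvalue $\frac89$, so its norm is $\frac89$. By (5.1), the off-diagonal part of $\nabla^2U$ has norm at most $\frac89+O(\eta)$.

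Consider a point in the support of the first correction. There $\tau=U_{11}<1$, so $x_1>-1$. Also $U_1=O(\zeta)$. These two facts exclude $2x_1-x_2-x_3\ge2\sigma$, and hence $c_{23}=\frac29$. By symmetry we may take $c_{13}=\frac29$ and $c_{12}=c$, and then $\tau\ge c+\frac29-O(\eta)$.

By (5.3), up to $O(\eta)$ the off-diagonal part of $-\nabla^2\tilde U$ is a convex combination of $(c,\frac29,\frac29)$ and
$$\Big(\frac c\tau,\ \frac2{9\tau},\ \frac29\Big[1-\frac{(1-\tau)c}{\tau^2}\Big]\Big).$$
Up to $O(\eta)$, the absolute values of these last entries are at most $(t,1-t,\frac29)$, where $t=c/(c+\frac29)\in[\frac12,\frac79]$. That matrix is a convex combination of $(\frac79,\frac29,\frac29)$ and $(\frac29,\frac79,\frac29)$. So the off-diagonal part of $\nabla^2\tilde U$ has norm at most $\frac89+O(\eta)$ everywhere.

*Step 4: rescaling.* Let $V(x)=\beta^2\tilde U(x/\beta)+\text{const}$, with $\beta$ large. The function $e^{-V}$ is integrable, and the constant normalizes it.

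Each local specification has the form $\mu=e^{-\Phi}$ with $\Phi''\ge\frac13$, so it satisfies an LSI with constant $\frac13$. If $y_0$ minimizes $\Phi$, then $\int(y-y_0)^2d\mu\le3$ and $\Phi''(y)\ge1-2\eta-C|y-y_0|/\beta$. The LSI and the variational inequality for entropy give, for $f\in C_c^\infty$ and large $\beta$,
$$\int(f''-\Phi'f')^2d\mu=\int(f''^2+\Phi''f'^2)\,d\mu\ge-\frac16\log\Big(\int e^{-6\Phi''}d\mu\Big)\int f'^2d\mu\ge(1-3\eta)\int f'^2d\mu .$$
Hence Assumption 1 holds with $\lambda_k=1-3\eta$ and $\theta=\frac13$. For small $\eta$ we have $\|A(x)\|\le\frac89+O(\eta)\le1-\delta$.

On the other hand, $V(t(1,1,1)+y)\le C(1+t)$ for $t\ge0$ and $|y|\le1$. So $q$ does not have Gaussian tails, and by Herbst's argument it satisfies no LSI. An inequality $D(p\|q)\le C\sum_kD_k$ would imply an LSI by Assumption 1, so it fails too. ∎

*Proof of Theorem 4.* (a) The hypothesis with $\xi=x$ gives $A(x)\ge-(1-\min_k\delta_k)\mathrm{Id}$, and hence $\|A_{k\ell}(x)\|\le1$. So Assumption 2 holds with $M=n$, and $q$ has finite second moments by Proposition 4.

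Take $h$ as in the Approximation Lemma. Apply Proposition 2 with singletons and $\nu=q$, and put $w_k^2=\mathbb E|U_k|^2$. For fixed $y_{\bar k}$, the map $y_k\mapsto\nabla_k\varphi(y)$ is the gradient of a convex function, so it is an optimal transport. The transportation-cost inequality and the triangle inequality therefore give
$$D_k(p^k)\ge\tfrac12(w_k-d_k)^2,\qquad D_k(p)\ge\tfrac12d_k^2 .$$
Use (3.1) and (3.3), and maximize over $w_k$:
$$D(p\|q)\le\sum_k\Big[D_k-\frac{(w_k-d_k)^2}2+\frac{1-\delta_k}2w_k^2\Big]\le\sum_k\Big[D_k+\Big(\frac1{\delta_k}-1\Big)\frac{d_k^2}2\Big]\le\sum_k\frac{D_k}{\delta_k}.$$

(b) By (a) and Assumption 1, $q$ satisfies an LSI with constant $\delta$. Proposition 3 with $K=1-\delta$ gives the inequality.

For optimality, let $a=1-\delta$ and split $n=m^2$ scalar sites into $m\geq 2$ groups of size $m$. Let $P$ be the orthogonal projection onto vectors that are constant on each group, and let $P_0$ be the projection onto constant vectors. The matrix $a(P-2P_0)$ has norm $a$ and diagonal entries $b=a(m^{-1}-2m^{-2})$. So
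$$A=\frac a{a+b}\big(a(P-2P_0)-b\,\mathrm{Id}\big)$$
has zero diagonal and norm at most $a$. Moreover $A\mathbf 1=-a\mathbf 1$. For each group $S$ we have $A_{SS}\mathbf 1_S=a_m\mathbf 1_S$, where $a_m\to a$.

Take $q=N(0,(\mathrm{Id}+A)^{-1})$, and let $p$ be its translate by $\mathbf 1$. Then
$$D(p\|q)=\frac{\delta n}2,\qquad\sum_{\text{groups }S}D_S=\frac{\delta^2n}{2(1+a_m)}.$$
The ratio tends to $(2-\delta)/\delta$. ∎

## References

[1] F. Otto, C. Villani, Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality, *J. Funct. Anal.* 173 (2000).

[2] S. Bobkov, I. Gentil, M. Ledoux, Hypercontractivity of Hamilton–Jacobi equations, *J. Math. Pures Appl.* 80 (2001).

[3] D. Bakry, I. Gentil, M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators*, Springer, 2014.

[4] F. Otto, M. Reznikoff, A new criterion for the logarithmic Sobolev inequality and two applications, *J. Funct. Anal.* 243 (2007).

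[5] K. Marton, An inequality for relative entropy and logarithmic Sobolev inequalities in Euclidean spaces, *J. Funct. Anal.* 264 (2013); arXiv:1206.4868.

[6] B. Helffer, Remarks on decay of correlations and Witten Laplacians, Brascamp–Lieb inequalities and semiclassical limit, *J. Funct. Anal.* 155 (1998).

[7] M. Ledoux, Logarithmic Sobolev inequalities for unbounded spin systems revisited, *Séminaire de Probabilités XXXV*, Springer, 2001.

[8] P. Caputo, D. Parisi, Block factorization of the relative entropy via spatial mixing, *Comm. Math. Phys.* 388 (2021).

[9] P. Caputo, J. Salez, Entropy factorization via curvature, arXiv:2407.13457.

[10] F. Ascolani, H. Lavenant, G. Zanella, Entropy contraction of the Gibbs sampler under log-concavity, arXiv:2410.00858.

[11] S. Power, Non-uniform random scans in Gibbs sampling and CAVI, arXiv:2609.00408.

[12] S. Wang, Uniform log-Sobolev inequalities for mean field particles with flat-convex energy, arXiv:2408.03283.

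[13] P. Monmarché, Uniform log-Sobolev inequalities for mean field particles beyond flat-convexity, arXiv:2409.17901.

[14] H. Guo, C. Pan, Degree-free block factorization of entropy from spectral independence, arXiv:2612.46366.

[15] R. McCann, A convexity principle for interacting gases, *Adv. Math.* 128 (1997).

[16] L. Ambrosio, N. Gigli, G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, 2nd ed., Birkhäuser, 2008.

[17] Z. Chen, K. Liu, E. Vigoda, Optimal mixing of Glauber dynamics: entropy factorization via high-dimensional expansion, arXiv:2011.02075.

[18] K. Marton, Bounding $\bar d$-distance by informational divergence: a method to prove measure concentration, *Ann. Probab.* 24 (1996).
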